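\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\wh{\widehat}
\newcommand\Cov{{\rm Cov}}
\newcommand\Asc{{\rm Asc}}
\newcommand\Stop{{\rm Stop}}
\newcommand\des{{\rm des}}
\newcommand\exc{{\rm exc}}
\newcommand\psx{{\mathcal P}_{\sf stab}}
\newcommand\rchi{\tilde\chi}

\begin{document}

\title[Shellability of Rees products]{A short proof of the lexicographic shellability of Rees products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linusson, Shareshian and Wachs constructed an EL-labeling of the Rees product of two semipure posets from labelings of the factors. We give a short proof of their theorem, in which everything is decided by the first edge of a rising chain. We then derive their formulae for the homology of the Rees product of a poset with a tree from one count of words. The same count gives a brief proof of Athanasiadis's extension of these formulae to posets that need not be shellable.
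\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{secintro}

The Rees product is an operation on posets that A. Bj\"orner and V. Welker \cite{bw} modeled on the Rees construction for graded rings. Its enumerative side came to light when J. Jonsson \cite{jo} confirmed their conjecture that the homology of the Rees product of a truncated Boolean algebra and a chain counts derangements. Refinements and analogues were found by J. Shareshian and M. Wachs \cite{sw} and by P. Muldoon Brown and M. Readdy \cite{mr}. In \cite{lsw}, S. Linusson, Shareshian and Wachs traced many results of this kind to a single theorem, which gives an EL-labeling of a Rees product. This note has two aims:
\begin{enumerate}
\item to give a simpler proof of that theorem in its full generality, and
\item to obtain the resulting formulae for Betti numbers with almost no computation.
\end{enumerate}

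Posets are finite throughout. A poset is {\it pure} if its maximal chains have equal length. We call $P$ {\it semipure} if $\{y:y\le x\}$ is pure for every $x\in P$, and the length of this ideal is then the {\it rank} $r(x)$. The {\it Rees product} $P*Q$ of semipure posets consists of the pairs $(x,k)\in P\times Q$ with $r(k)\le r(x)$, where $(x,k)\le (y,l)$ means that
\[
x\le y,\qquad k\le l,\qquad r(l)-r(k)\le r(y)-r(x).
\]
Thus a cover relation raises the first coordinate by a cover, and either raises the second by a cover or leaves it alone. A pair is minimal, or maximal, exactly when its first coordinate is.

We obtain $P^+$ from $P$ by adjoining a new maximum, and $\hat P$ by adjoining both a new minimum and a new maximum. If $P$ has a minimum, deleting it leaves $P^-$. Put $[n]:=\{1,\dots,n\}$ and $[0,n]:=\{0,\dots,n\}$. For a positive integer $t$, the {\it tree} $T_{t,n}$ is the set of sequences over $[t]$ of length at most $n$, in the prefix order. Topological terms refer to order complexes. We write $\rchi(P)$ for the reduced Euler characteristic of $P$, and $\beta(P)$ for the rank of $\tilde H_n(P;\mathbb Z)$, where $n$ is the length of $P$. The empty poset has length $-1$ and $\beta(\emptyset)=1$.

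The main theorem of \cite{lsw} is Theorem 2.3 there. It says that if $\hat P_1$ has an EL-labeling, and $P_2$ has a minimum and a labeling that is EL on each interval, then pairing the labels gives an EL-labeling of $\wh{P_1*P_2}$. Its best known consequence concerns the {\it rank-selected subposets} $P_S:=\{x\in P:r(x)\in S\}$. Let $\psx(X)$ be the family of subsets of $X$ with no two consecutive elements. If $P$ is bounded, pure of length $n\ge1$ and EL-shellable, then
\begin{equation}\label{introeq}
\beta((P*T_{t,n})^-)=\sum_{S\in\psx([n-2])}\beta(P_{[n-1]\setminus S})\,t^{|S|+1}(1+t)^{n-1-2|S|}.
\end{equation}

The proof of the main theorem in \cite{lsw} treats separately the intervals that contain the maximum element and those that do not. In each case a chain with weakly increasing labels is constructed, is shown to be the only one, and is then compared with all other chains through several subcases. Muldoon Brown and Readdy \cite[Section 4]{mr} argue similarly for the product of the cubical lattice with a chain. Labels are also paired in the EL-labelings of Segre powers due to Bj\"orner and Welker \cite{bw} (for the square of a Boolean algebra) and to Y. Li and S. Sundaram \cite{ls}. A Rees product of pure posets is a Segre product \cite{bw}, but those labelings concern bounded pure factors. They do not reach the upper intervals of $\wh{P_1*P_2}$, which need not be pure.

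Our proof appears in Section \ref{elsec}. The labeling and its rising chains are those of \cite{lsw}. Our one tool, which we prove, is Bj\"orner's description of EL-labelings by first edges. In \cite{lsw} it is applied to the factors. We apply it to the product too, and test it on an {\it arbitrary} rising chain rather than on the one constructed. Uniqueness then needs no separate proof, and the comparison of chains, in all intervals at once, comes down to one observation: if a rising chain moves in $P_2$ at its first step, then every saturated chain with the same ends moves in $P_2$ at every step.

In Section \ref{ascsec} we count ascent free chains as in \cite{lsw}, arranging the count so that one statement yields all the formulae of \cite[Section 3]{lsw}, among them (\ref{introeq}).

The remaining two sections are supplements. C. Athanasiadis \cite{at} freed the Betti number formulae from the hypothesis of shellability, by evaluating certain alternating sums of products of $t$-integers. In Section \ref{eulersec} we replace that evaluation by one use of inclusion--exclusion. In Section \ref{chainsec} we recover the results of \cite{lsw} on products of chains, without the identities of I. Gessel that are used there.

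\part{Lexicographic Shellability}

\section{First edges of rising chains}\label{elsec}

We first fix terminology and recall two standard theorems; see \cite{bj,bjwa,wa} for background. An {\it edge} of a poset $P$ is a cover relation, and an {\it edge labeling} is a map $\lambda$ from the set $\Cov(P)$ of edges to a poset $L$. Reading the labels of a saturated chain $C$ from the bottom up gives a word $\lambda(C)$. We write $\prec$ for the strict lexicographic partial order on such words. The chain has an {\it ascent} at an interior element if the labels $a$ just below it and $b$ just above it satisfy $a\le b$. A saturated chain is {\it rising} if it has an ascent at every interior element, and {\it ascent free} if it has none.

We say that $\lambda$ is {\it EL on intervals} if for all $x<y$ there is exactly one rising chain $C$ from $x$ to $y$, and $\lambda(C)\prec\lambda(D)$ for every other saturated chain $D$ from $x$ to $y$. Such a labeling is an {\it EL-labeling} if $P$ is bounded, in which case $P$ is {\it EL-shellable}. It is a {\it semi-EL-labeling} if $P$ has a minimum. If $P$ is EL-shellable then so are $\hat P$ and $P^+$: give a new bottom edge a new least label, and a new top edge a new greatest label.

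The next two theorems are needed only in later sections, to pass from labelings to homology.

\begin{thm}[Bj\"orner and Wachs \cite{bjwa}]\label{wedgeth}
If $P$ has an EL-labeling, then $P\setminus\{\hat0,\hat1\}$ has the homotopy type of a wedge of spheres, with one $(m-2)$-sphere for each ascent free maximal chain of $P$ of length $m$.
\end{thm}

\begin{thm}[Bj\"orner \cite{bj}]\label{rankth}
Suppose that $P$ is pure of length $n$ and has an EL-labeling. For $S\subseteq[n-1]$, the number of maximal chains of $P$ whose ascents occur exactly at the ranks in $S$ is $\beta(P_{[n-1]\setminus S})$.
\end{thm}

The following criterion is in substance \cite[Proposition 2.5]{bj}; see also \cite[Lemma 5.3]{bjwa}. For edges $e$ and $f$, write
\[
e\unlhd f\quad\mbox{if}\quad e=f\ \mbox{ or }\ \lambda(e)<\lambda(f).
\]

\begin{lemma}\label{firstlem}
An edge labeling $\lambda$ is EL on intervals if and only if the following hold for all $x<y$.
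\begin{itemize}
\item[(A)] There is a rising chain from $x$ to $y$.
\item[(B)] If $C$ and $D$ are saturated chains from $x$ to $y$ with first edges $e$ and $f$, and $C$ is rising, then $e\unlhd f$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (A) and (B). Let $C$ be rising and let $D\ne C$ have the same ends. Applying (B) from the element at which they first part gives $\lambda(C)\prec\lambda(D)$. Since $\prec$ is asymmetric, $D$ cannot also be rising.

Conversely, let $\lambda$ be EL on intervals. Then (A) holds. In (B), suppose that $e\ne f$, so that neither edge reaches $y$. Replace the part of $D$ after $f$ by a rising chain, and let $e'$ and $f'$ be the second edges of $C$ and $D$. As $\lambda(C)\prec\lambda(D)$, either $\lambda(e)<\lambda(f)$ or
$\lambda(f)=\lambda(e)\le\lambda(e')\le\lambda(f')$.
The latter would make $D$ a second rising chain.
\end{proof}

Now let $P_1$ and $P_2$ be semipure, and let $P_2$ have a minimum $\hat0_2$. Write $\hat0_1$ and $\hat1_1$ for the ends of $\hat P_1$, and $(\hat0_1,\hat0_2)$ and $\hat1$ for the ends of $\wh{P_1*P_2}$. Under projection to the first coordinate, with $\hat1\mapsto\hat1_1$, each edge $e$ of $\wh{P_1*P_2}$ gives an edge $e_1$ of $\hat P_1$. If $e$ changes the second coordinate, it also gives an edge $e_2$ of $P_2$. Otherwise we call $e$ {\it idle} and put $e_2:=\emptyset$. The edges leaving the minimum are idle, and we count the edges entering $\hat1$ as idle too. An edge $e$ is determined by its lower end and the pair $(e_1,e_2)$.

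\begin{thm}[Linusson, Shareshian and Wachs {\cite[Theorem 2.3]{lsw}}]\label{mainth}
With $P_1$ and $P_2$ as above, let $\lambda_1:\Cov(\hat P_1)\to L_1$ be an EL-labeling and $\lambda_2:\Cov(P_2)\to L_2$ a semi-EL-labeling. Adjoin a new minimum $0$ to $L_2$ and put $\lambda_2(\emptyset):=0$. Then
\[
\lambda(e):=(\lambda_1(e_1),\lambda_2(e_2))
\]
defines an EL-labeling of $\wh{P_1*P_2}$ by the product poset $L_1\times(L_2\uplus\{0\})$.
\end{thm}

\begin{proof}
We check (A) and (B) for a pair $(x,k)<z$.

(A) If $z=\hat1$, follow the rising chain from $x$ to $\hat1_1$ using idle edges only. If $z=(y,l)$, follow the rising chain from $x$ to $y$ in the first coordinate. In the second, stay idle until $r(l)-r(k)$ steps remain, and then follow the rising chain from $k$ to $l$. There are enough steps, by the definition of the order. (When $x=\hat0_1$ there are $r(y)+1>r(l)$ steps, so the first is idle, as it must be.) In both coordinates the labels weakly increase.

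(B) Let $C$ and $D$ run from $(x,k)$ to $z$ with first edges $e$ and $f$, and let $C$ be rising. It suffices to show that $e_1\unlhd f_1$ and $e_2\unlhd f_2$. The first relation is (B) for $\lambda_1$. The second is clear if $e$ is idle. If $e$ is not idle then, since $C$ is rising, no edge of $C$ is idle. Hence $C$ lies in $P_1*P_2$ and ends at a pair $(y,l)$ with $r(l)-r(k)=r(y)-r(x)$. This equality leaves no room for an idle edge in $D$. So $C$ and $D$ project to saturated chains from $k$ to $l$, the first of them rising, and $e_2\unlhd f_2$ is (B) for $\lambda_2$.
\end{proof}

\begin{remark}
The assumption in \cite{lsw} that $P_1$ and $P_2$ have equal length was not needed. The proof also covers the CL version mentioned in \cite{lsw}, where the label of an edge may depend on a {\it root}, that is, on a saturated chain from the minimum to the lower end of the edge. Lemma \ref{firstlem} holds with the same proof when $x$ is given an arbitrary root. A root in $\wh{P_1*P_2}$ projects to a root in $\hat P_1$ and, once idle steps are dropped, to a root in $P_2$. If $\lambda_1$ and $\lambda_2$ are evaluated with these roots, the argument above applies unchanged.
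\end{remark}

\section{Words and ascent free chains}\label{ascsec}

Given a word $w=w_1\cdots w_m\in[0,t]^m$, put $w_0=w_{m+1}=0$ and define its set of {\it stops} by
\[
\Stop(w):=\{i\in[m]: w_i\ne0,\ w_{i+1}=0\}.
\]
For $S\subseteq[0,m]$, let $N_m(S)$ be the number of $w\in[0,t]^m$ with $S\subseteq\Stop(w)$. A stop at $i$ asks for a nonzero letter in position $i$ and a zero in position $i+1$, and all other positions are free. Therefore
\begin{equation}\label{Neq}
N_m(S)=\begin{cases}
t^{|S|}(1+t)^{m-2|S|}&\mbox{if }S\in\psx([m]),\ m\notin S,\\
t^{|S|}(1+t)^{m+1-2|S|}&\mbox{if }S\in\psx([m]),\ m\in S,\\
0&\mbox{otherwise.}
\end{cases}
\end{equation}

Let $P$ be semipure of length $n$, and fix an EL-labeling of $\hat P$. Every interval of $T_{t,n}$ is a chain, so the constant labeling $1$ is a semi-EL-labeling of $T_{t,n}$. Theorem \ref{mainth} now gives an EL-labeling of $\wh{P*T_{t,n}}$. If $P$ has a minimum, it restricts to an EL-labeling of the interval $(P*T_{t,n})^+$. For a maximal chain $C=\{x_0<\dots<x_m\}$ of $P$, let $\Asc(C)$ be the set of $i\in[0,m]$ such that $C\cup\{\hat0,\hat1\}$ has an ascent at $x_i$.

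\begin{thm}\label{countth}
The number of ascent free maximal chains of length $m+2$ in $\wh{P*T_{t,n}}$ is
\[
\sum_C N_m(\Asc(C)),
\]
where $C$ runs over the maximal chains of length $m$ in $P$. If $P$ has a minimum, then the number of ascent free maximal chains of length $m+1$ in $(P*T_{t,n})^+$ is $\sum_C N_m(\Asc(C)\setminus\{0\})$.
\end{thm}

\begin{proof}
The maximal chains over $C$ correspond to the words $w\in[0,t]^m$, where $w_i$ is the letter appended to the tree coordinate between $x_{i-1}$ and $x_i$, or $0$ if that edge is idle. The second coordinate of the label drops exactly at the stops of $w$. So the chain has an ascent over $x_i$ if and only if $i\in\Asc(C)\setminus\Stop(w)$, and it is ascent free if and only if $\Asc(C)\subseteq\Stop(w)$. In $(P*T_{t,n})^+$ the element over $x_0$ is not interior, so $i=0$ is disregarded.
\end{proof}

Inserting (\ref{Neq}) and collecting the chains $C$ by label sequence gives Theorems 3.4 and 3.6 of \cite{lsw}. Theorems 3.3 and 3.5 there are the case in which $P$ has a maximum, so that $m=n\in\Asc(C)$ for every $C$.

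\begin{cor}[{\cite[Corollaries 3.7 and 3.8]{lsw}}]\label{betticor}
Suppose that $P$ is pure of length $n\ge1$ and $\hat P$ is EL-shellable. Then
\begin{equation}\label{betti1}
\beta(P*T_{t,n})=\sum_{S\in\psx([n])}N_n(S)\,\beta(P_{[0,n]\setminus S}),
\end{equation}
and, when $P$ has a minimum,
\begin{equation}\label{betti2}
\beta((P*T_{t,n})^-)=\sum_{S\in\psx([n])}N_n(S)\,\beta(P_{[n]\setminus S}).
\end{equation}
When $P$ has a maximum, only the sets $S$ containing $n$ contribute. In particular, {\rm(\ref{introeq})} holds.
\end{cor}

\begin{proof}
By Theorem \ref{wedgeth}, the left sides are the two numbers in Theorem \ref{countth} with $m=n$. Count the chains $C$ with a given ascent set by applying Theorem \ref{rankth} to $\hat P$ and to $P^+$, respectively. If $P$ has a maximum and $n\notin S$, then the rank-selected subposets are cones.
\end{proof}

\part{Extension and Application}

\section{Posets without labelings}\label{eulersec}

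The words of Section \ref{ascsec} also count chains that are not maximal. Let $P$ be any semipure poset of length $n$. A {\it lift} of a chain $c$ of $P$ is a chain of $P*T_{t,n}$ whose set of first coordinates is $c$. It has the same size as $c$. The empty chain is allowed.

\begin{lemma}\label{liftlem}
If a chain $c$ of $P$ has rank set $J$, then its lifts are in bijection with the words $w\in[0,t]^n$ such that $\Stop(w)\subseteq J$.
\end{lemma}

\begin{proof}
Let $J=\{j_1<\dots<j_k\}$ and $j_0=0$. The tree coordinates of a lift arise from the empty sequence by appending, for $i=1,\dots,k$, any sequence over $[t]$ of length at most $j_i-j_{i-1}$. Pad the $i$th sequence on the left with zeros to length $j_i-j_{i-1}$, concatenate the results, and finish with $n-j_k$ zeros. This produces each word with no stop outside $J$ exactly once, and no other word.
\end{proof}

The padding is the familiar device of filling the gaps of a chain with rising chains (cf.\ \cite{bj}). With $[a]_t:=1+t+\dots+t^{a-1}$, the proof also shows that the number of lifts is
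\begin{equation}\label{prodeq}
\prod_{i=1}^k[j_i-j_{i-1}+1]_t .
\end{equation}
This product appears in \cite[Section 2]{mr} and is the starting point of \cite[Section 3]{at}. It plays no part in the next proof.

\begin{thm}\label{eulerth}
Let $Q$ be any subposet of $P$, and let $R$ be the subposet of $P*T_{t,n}$ formed by the pairs with first coordinate in $Q$. Then
\[
\rchi(R)=\sum_{S\in\psx([n])}(-1)^{|S|}N_n(S)\,\rchi(Q\cap P_{[0,n]\setminus S}).
\]
\end{thm}

\begin{proof}
By Lemma \ref{liftlem} and inclusion--exclusion, a chain $c$ whose rank set in $P$ is $J$ has $\sum_{S\subseteq[n]\setminus J}(-1)^{|S|}N_n(S)$ lifts. Multiply by $(-1)^{|c|-1}$, sum over all chains $c$ of $Q$, and exchange the two sums.
\end{proof}

\begin{remark}
For pure $P$, take $Q=P$ or $Q=P^-$. We find that (\ref{betti1}) and (\ref{betti2}) hold with no shellability assumption, provided that $\beta$ of a poset of length $d$ is read as $(-1)^d\rchi$. A group of automorphisms of $P$ acts on lifts without changing their words. So the proof remains valid when the number of chains with each rank set is replaced by the permutation representation on those chains. This gives the two identities of \cite[Theorem 1.1]{at}. Expansions of the same shape occur for Chow polynomials and their duals \cite{fmv,cfh}; for a related combinatorial argument in that setting, see H.-C. Liao \cite{li}.
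\end{remark}

\section{Products of chains}\label{chainsec}

Let $\mu=(\mu_1,\mu_2,\dots)$ be a sequence of nonnegative integers with sum $n$, and let $B_\mu$ be the product of the chains $[0,\mu_i]$. Consider a word $w$ in which each letter $i$ occurs $\mu_i$ times, and let $u$ be its weakly increasing rearrangement. We call $w$ a {\it multiset derangement} if $w_i\ne u_i$ for all $i$, and a {\it Smirnov word} if $w_i\ne w_{i+1}$ for all $i<n$. Denote the sets of such words by $\mathcal{MD}_\mu$ and $\mathcal{SW}_\mu$. Let $\exc(w)$ count the $i$ with $w_i>u_i$, and let $\des(w)$ count the $i<n$ with $w_i>w_{i+1}$.

Put $E(z):=\prod_j(1+x_jz)$ and $H(z):=1/E(-z)=\sum_ih_iz^i$. With $t$ an indeterminate, put $G:=(1-t)/(E(t)-tE(1))$. As in \cite{lsw}, we use the formulae
\begin{equation}\label{gfeq}
\sum_\mu {\bf x}^\mu\sum_{w\in\mathcal{MD}_\mu}t^{\exc(w)}=G,\qquad
\sum_\mu {\bf x}^\mu\sum_{w\in\mathcal{SW}_\mu}t^{\des(w)}=E(1)\,G.
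\end{equation}
The first is due to Askey and Ismail \cite{ai}. The second was derived by Stanley from work of Shareshian and Wachs; see \cite[Section 7]{sweul}.

\begin{thm}[cf.\ {\cite[Theorem 5.1]{lsw}}]\label{chainth}
For $n\ge1$, each of $B_\mu^-*T_{t,n-1}$ and $(B_\mu*T_{t,n})^-$ is homotopy equivalent to a wedge of $(n-1)$-spheres, and
\begin{align*}
\beta(B_\mu^-*T_{t,n-1})&=\sum_{w\in\mathcal{MD}_\mu}t^{\exc(w)},\\
\beta((B_\mu*T_{t,n})^-)&=\sum_{w\in\mathcal{SW}_\mu}t^{\des(w)+1}.
\end{align*}
\end{thm}

\begin{proof}
Labeling each edge of $B_\mu$ by the coordinate that it changes gives an EL-labeling. The homotopy types follow from Theorems \ref{mainth} and \ref{wedgeth}, so $\beta=(-1)^{n-1}\rchi$ for both posets.

By taking successive differences, a chain of size $k$ in $B_\mu^-$ becomes a decomposition of $\mu$ into $k$ nonzero vectors, with coordinate sums $a_1,\dots,a_k$, followed by a remainder that may be zero. By (\ref{prodeq}), the chain has $\prod_i[a_i+1]_t$ lifts to $(B_\mu*T_{t,n})^-$. For $B_\mu^-*T_{t,n-1}$ the first factor becomes $[a_1]_t$. Put $U:=\sum_{a\ge1}[a]_th_a$ and $V:=\sum_{a\ge1}[a+1]_th_a$, so that
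\[
1+V=\frac{H(1)-tH(t)}{1-t},\qquad 1+V-U=H(t).
\]
For the two posets, in the order stated, the series $1-\sum_{\mu\ne0}\rchi\,{\bf x}^\mu$ is therefore
\[
\Big(1-\frac U{1+V}\Big)H(1)=\frac{H(t)H(1)}{1+V}\qquad\mbox{and}\qquad\frac{H(1)}{1+V}.
\]
Negating every $x_j$ turns $-\rchi$ into $\beta$ and $H(z)$ into $1/E(z)$. The two series become $G$ and $E(t)G=1-t+tE(1)G$. Now compare with (\ref{gfeq}).
\end{proof}

\begin{remark}
The arXiv version of \cite{lsw} has the exponent $\exc(w)+1$ in the first formula. The extra factor $t$ should be omitted: for $\mu=(1,1)$ the order complex is the complete bipartite graph $K_{2,t+1}$, whose first Betti number is $t$. Taking $t=1$ and $\mu=(1,\dots,1)$ in that formula gives Jonsson's theorem.
\end{remark}

\end{document}
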